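\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\title{On the complexity of the Alon-Tarsi polynomial method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Tarsi proved that a graph is $k$-choosable if it has an orientation, with all out-degrees smaller than $k$, in which the numbers of even and odd eulerian subdigraphs differ. Their proof gives no efficient way of finding a coloring, and it is an old question whether one exists. We prove that none does unless $P=NP$, even if many additional colors are allowed. There is a constant $c>0$ such that, for every $k\geq 3$, it is NP-hard to color a graph with at most $(1+c)k$ colors when such an orientation is given as part of the input. The greedy algorithm uses $2k-1$ colors, so this is best possible apart from the value of $c$. We also prove that finding a $k$-coloring remains NP-hard for line graphs of $k$-regular graphs. It follows, without assuming the List Edge Coloring Conjecture, that deciding $k$-edge-choosability is NP-hard for every $k\geq 3$.
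\end{abstract}

\section{Introduction}

A graph $G$ is \emph{$k$-choosable} if, whenever each of its vertices receives a list of $k$ colors, it has a proper coloring from these lists. The least such $k$ is the \emph{choice number} $ch(G)$. It is at least the chromatic number $\chi(G)$, and $G$ is \emph{chromatic-choosable} if the two are equal. The List Edge Coloring Conjecture asserts that all line graphs have this property.

Many upper bounds on the choice number are obtained by showing that a coefficient of a certain polynomial is non-zero. Such an argument proves that a coloring exists without exhibiting one. This paper concerns the difficulty of finding it.

\subsection{The Alon-Tarsi polynomial method}

Order the vertices of $G$ and let
$$P_G=\prod_{uv\in E(G),\ u<v}(x_u-x_v).$$
The \emph{Alon-Tarsi number} $AT(G)$ is the least $k$ for which some monomial with all exponents smaller than $k$ has a non-zero coefficient in $P_G$. Let $D$ be an orientation of $G$. A set of arcs is \emph{eulerian} if it enters each vertex as many times as it leaves it. Let $EE(D)$ and $EO(D)$ be the families of eulerian sets of even and of odd size, respectively.

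\begin{theorem}[Alon and Tarsi~\cite{AT}]\label{t:AT}
The coefficient of $\prod_v x_v^{d_D^+(v)}$ in $P_G$ is $\pm(|EE(D)|-|EO(D)|)$. Moreover, $ch(G)\leq AT(G)$.
\end{theorem}

Call $D$ an \emph{Alon-Tarsi $k$-orientation} if its out-degrees are smaller than $k$ and $|EE(D)|\neq|EO(D)|$. Such an orientation exists if and only if $AT(G)\leq k$. For line graphs there is a second criterion, which Hefetz~\cite{Hefetz} extended to arbitrary graphs.

\begin{theorem}[Alon~\cite{Alon93}]\label{t:signs}
Let $G$ be the line graph of a $k$-regular $k$-edge-colorable graph. Then $AT(G)\leq k$ if and only if the signs of the numbers $P_G(\varphi)$, over all proper colorings $\varphi:V(G)\to\{1,\ldots,k\}$, have a non-zero sum.
\end{theorem}

These criteria gave the cycle-plus-triangles theorem~\cite{FS} and the List Edge Coloring Conjecture for planar $k$-regular $k$-edge-colorable multi-graphs~\cite{EG}. Recent applications of the method include the chromatic-choosability of circular-arc graphs~\cite{Tao} and the List 1-2-3 Conjecture~\cite{WY}.

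Alon~\cite{Alon90,Alon99} raised the problem of turning such proofs into efficient algorithms. Schauz~\cite{Schauz} gave a combinatorial proof of the Alon-Tarsi theorem, but the resulting procedure takes exponential time. Belovs et al.~\cite{BIQSY} showed that a version of the Combinatorial Nullstellensatz, for polynomials over $\mathbb F_2$ given by circuits, is PPA-complete. We know of no earlier hardness result for finding the coloring guaranteed by Theorem~\ref{t:AT}.

A graph with an Alon-Tarsi $k$-orientation is $(2k-2)$-degenerate, so it can be colored greedily with $2k-1$ colors. The algebra therefore saves about half of the colors. Our first result shows that a fixed proportion of this saving cannot be obtained efficiently.

\begin{theorem}\label{t:gap}
There is a constant $c>0$ with the following property. For every fixed $k\geq3$, given a graph $G$ and an orientation $D$ of $G$, it is NP-hard to distinguish between the following two cases:
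\begin{enumerate}
\item $D$ is an Alon-Tarsi $k$-orientation;
\item $\chi(G)>(1+c)k$.
\end{enumerate}
\end{theorem}

Hence, unless $P=NP$, no polynomial time algorithm converts Alon-Tarsi $k$-orientations into proper colorings with at most $(1+c)k$ colors. Indeed, one could separate the two cases by running such an algorithm for its allotted time and checking the output. Since $D$ belongs to the input, the difficulty persists after the relevant monomial has been identified.

\begin{corollary}\label{c:approx}
Unless $P=NP$, no graph parameter lying between $\chi$ and $AT$ can be approximated within a factor of $1+c$ in polynomial time. In particular this holds for $AT$ itself.
\end{corollary}

The corollary is immediate from Theorem~\ref{t:gap}. For comparison, the degeneracy determines $AT(G)$ within a factor of $2$.

Our second result concerns the graphs of Theorem~\ref{t:signs}. Let $L(H)$ denote the line graph of $H$.

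\begin{theorem}\label{t:line}
For every fixed $k\geq3$, given a simple $k$-regular graph $H$, it is NP-hard to distinguish between the cases $AT(L(H))=k$ and $\chi(L(H))=k+1$.
\end{theorem}

The gap is optimal, since the proof of Vizing's Theorem~\cite{Vizing} finds a $(k+1)$-edge-coloring in polynomial time. An orientation is again available: $L(H)$ is $(2k-2)$-regular, so if $AT(L(H))=k$, then every eulerian orientation of $L(H)$ is an Alon-Tarsi $k$-orientation.

Theorem~\ref{t:line} strengthens the NP-completeness of $k$-edge-coloring, which is due to Holyer~\cite{Holyer} for $k=3$ and to Leven and Galil~\cite{LG} for larger $k$. Since $\chi\leq ch\leq AT$, it also gives the following.

\begin{corollary}\label{c:edge}
For every $k\geq3$, deciding whether a simple $k$-regular graph is $k$-edge-choosable is NP-hard.
\end{corollary}

When the method is used to prove chromatic-choosability, an optimal coloring is usually known in advance. This does not help in general.

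\begin{corollary}\label{c:list}
Let $k\geq4$. Unless $P=NP$, no polynomial time algorithm finds a proper list coloring when given a $k$-chromatic graph, a proper $k$-coloring of it, an Alon-Tarsi $k$-orientation of it, and lists of size $k$.
\end{corollary}

In both reductions the terms of the coefficient have mixed signs, and we must exclude cancellation without knowing a satisfying assignment. We do this by attaching a mirror image to the construction, which turns the coefficient into a sum of squares. One of the squares is then shown to be non-zero.

\subsection{Preliminaries}

We write $[k]=\{1,\ldots,k\}$, $x^\alpha=\prod_v x_v^{\alpha_v}$, and $\delta_{xy}$ for the Kronecker delta. We write $f\doteq g$ if $f$ is a non-zero constant multiple of $g$.

A \emph{formula} is a conjunction of clauses, each consisting of three literals on distinct variables. Satisfiability of formulas is NP-complete. We also use the following consequence of the PCP Theorem.

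\begin{theorem}[Feige~\cite{Feige}]\label{t:pcp}
There is a constant $0<\eta<1$ such that, among formulas in which every variable occurs in five clauses, it is NP-hard to distinguish the satisfiable ones from those in which no assignment satisfies more than a $(1-\eta)$-fraction of the clauses.
\end{theorem}

Section~\ref{s:gap} contains the proof of Theorem~\ref{t:gap}, which relies on Theorem~\ref{t:line} for $k\leq10$. Theorem~\ref{t:line} and Corollary~\ref{c:list} are proved in Section~\ref{s:line}. Section~\ref{s:open} discusses what remains open.

\section{Coloring with additional colors}\label{s:gap}

Let $k\geq11$ and $t=\lfloor k/11\rfloor$, so that $11t\leq k\leq21t$. Let $\Phi$ be a formula in which every variable occurs in five clauses.

For each clause $C$ take a clique $B_C$ on $k$ vertices, these cliques being disjoint. Inside $B_C$ choose three disjoint sets $Y_{C,\ell}$ of size $t$, one for each literal $\ell$ of $C$. Let $R_C$ be the rest of $B_C$, and let $R=\bigcup_C R_C$. Whenever $\ell\in C$ and $\neg\ell\in C'$, add all edges between $Y_{C,\ell}$ and $Y_{C',\neg\ell}$. We call these \emph{cross edges}; each vertex meets at most $4t$ of them. Denote the resulting graph by $G_0$.

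Obtain $G_1$ from $G_0$ by adding a clique $Z$ on $t$ vertices and all edges between $Z$ and $R$. For $v\in V(G_0)$, let $d_v$ be the degree of $v$ in $G_1$. Thus $d_v=k-1+t$ for $v\in R$, and $d_v\leq k-1+4t$ for all $v$. Put
$$f=P_{G_0}\prod_{v\in R}x_v^t=\sum_\alpha f_\alpha x^\alpha .$$

\begin{lemma}\label{l:no}
If no assignment satisfies more than a $(1-\eta)$-fraction of the clauses of $\Phi$, then $\chi(G_1)\geq k+\eta t$.
\end{lemma}

\noindent\textbf{Proof:}
Consider a proper coloring of $G_1$ and one of the $t$ colors used on $Z$. This color does not appear on $R$. Because of the cross edges, the literals $\ell$ for which it appears on some $Y_{C,\ell}$ can be made true simultaneously. It is therefore absent from at least an $\eta$-fraction of the cliques $B_C$. By averaging, some $B_C$ misses at least $\eta t$ of the colors of $Z$. This clique uses $k$ other colors. \hfill$\Box$

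\begin{lemma}\label{l:yes}
If $\Phi$ is satisfiable, then $f_\alpha\neq0$ for some $\alpha$ satisfying
$$d_v-k+1\leq\alpha_v\leq k-1\qquad\text{for every }v\in V(G_0).$$
\end{lemma}

\noindent\textbf{Proof:}
Fix a satisfying assignment. In each clause $C$ choose a true literal $\ell$, and put $S_C=Y_{C,\ell}$ and $N_C=B_C\setminus(S_C\cup R_C)$. Let $S=\bigcup_C S_C$ and $N=\bigcup_C N_C$. No cross edge has both ends in $S$.

Partition $\{0,\ldots,k-1\}$ into
$$J_N=\{4t,\ldots,6t-1\},\qquad J_S=\{k-t,\ldots,k-1\},$$
and the remaining set $J_R$. Choose a function $\gamma$ on $S\cup R$ which maps each $S_C$ bijectively onto $J_S$ and each $R_C$ bijectively onto $J_R$. Let
$$\mu=\prod_{v\in S}x_v^{\gamma(v)}\prod_{v\in R}x_v^{\gamma(v)+t}.$$
The coefficient of $\mu$ in $f$ is a polynomial in the variables of $N$. Let $g$ be the sum of its terms in which all exponents are smaller than $k-t$.

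To expand $f$, one chooses a term from the Vandermonde determinant of each clique and an end of each cross edge. Consider a choice which contributes to $\mu g$. Since $R$ meets no cross edge, each $v\in R$ receives the exponent $\gamma(v)$ from its clique. No vertex of $N$ can receive an exponent from $J_S$. Hence $N_C$ receives the exponents $J_N$, and $S_C$ receives the exponents $J_S$. Comparing total degrees in the variables of $S$, we see that no cross edge contributes such a variable. Thus each $v\in S$ also receives $\gamma(v)$ from its clique.

Conversely, every choice of this kind contributes to $\mu g$, since it gives the vertices of $N$ exponents between $4t$ and $10t-1<k-t$. Summing over these choices yields
$$g=\pm\prod_{v\in N}x_v^{4t}\cdot\prod_C P_{G_0[N_C]}\cdot
\prod_{uv\text{ a cross edge}}(x_u-x_v)\Big|_{x_w=0\ (w\in S)}.$$
No factor vanishes, so $g\neq0$. Let $x^\alpha$ be a monomial of $\mu g$. Then $f_\alpha\neq0$ and all exponents are at most $k-1$. They are at least $t$ on $R$ and at least $4t$ elsewhere, as required. \hfill$\Box$

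\medskip

The monomial just found depends on the satisfying assignment. We now enlarge the graph so that a single monomial, known in advance, accounts for all assignments.

\medskip
\noindent\textbf{Proof of Theorem~\ref{t:gap}:}
Let $c=\eta/22$. If $k\leq10$, then $(1+c)k<k+1$, and the result follows from Theorem~\ref{t:line} by taking an eulerian orientation of $L(H)$. Assume that $k\geq11$.

Let $G_0'$ be a disjoint copy of $G_0$, and write $v'$ for the copy of $v$. Obtain $G$ from $G_1\cup G_0'$ by joining each $v\in V(G_0)$ to $v'$ by
$$h_v=2k-2-d_v\geq0$$
paths of length two, with distinct new middle vertices.

We define $D$ as follows. Orient $G_0$ so that the in-degree and out-degree of each vertex differ by at most one, and give $G_0'$ the reverse orientation. Orient $Z$ transitively, and direct the edges between $R$ and $Z$ towards $Z$. Let $o_v$ be the resulting out-degree of $v\in V(G_0)$. Both $o_v$ and $d_v-o_v$ are at most $k/2+3t\leq k-1$, so $0\leq k-1-o_v\leq h_v$. Direct $k-1-o_v$ of the new paths from $v$ to $v'$, and the others from $v'$ to $v$.

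Now $v$ has out-degree $k-1$, and $v'$ has out-degree
$$(d_v-o_v)+h_v-(k-1-o_v)=k-1.$$
The middle vertices have out-degree $1$, and the vertices of $Z$ have out-degrees $0,\ldots,t-1$. Clearly $G$ and $D$ can be constructed from $\Phi$ in polynomial time.

We compute the corresponding coefficient of $P_G$. The required total degree in the variables of $Z$ is $\binom t2$, which the edges inside $Z$ already supply. Extracting these variables therefore turns $P_{G_1}$ into $\pm f$. A middle vertex between $v$ and $v'$ contributes $\pm(x_v+x_{v'})$. Up to sign, we are left with the coefficient of $\prod_v(x_vx_{v'})^{k-1}$ in
$$f\cdot P_{G_0'}\cdot\prod_v(x_v+x_{v'})^{h_v}.$$
If $x^\alpha$ is taken from $f$, then the last product must supply $x_v^{k-1-\alpha_v}$ for each $v$. Consequently $P_{G_0'}$ must supply $\prod_v x_{v'}^{d_v-\alpha_v}$. Since
$$\Big(\prod_v x_v^{d_v}\Big)\,f\big((1/x_v)_v\big)=\pm P_{G_0},$$
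the coefficient of this monomial is $\pm f_\alpha$, with a sign independent of $\alpha$. By Theorem~\ref{t:AT},
$$|EE(D)|-|EO(D)|=\pm\sum_\alpha f_\alpha^2\prod_v\binom{h_v}{k-1-\alpha_v},$$
where $\binom hj=0$ unless $0\leq j\leq h$.

All terms of the sum are non-negative. If $\Phi$ is satisfiable, then Lemma~\ref{l:yes} provides a positive term, so $D$ is an Alon-Tarsi $k$-orientation. In the other case of Theorem~\ref{t:pcp}, Lemma~\ref{l:no} gives $\chi(G)\geq k+\eta k/21>(1+c)k$. \hfill$\Box$

\section{Line graphs}\label{s:line}

The outline of the reduction is Holyer's~\cite{Holyer}: negation gadgets derived from the Petersen graph encode the variables, and two copies of the construction are joined at the end. Gadgets of this kind for larger $k$ appear in~\cite{LG}. We need to control the signs of the colorings as well as their existence. For this we treat signed counts of edge colorings as tensors, following Penrose~\cite{Penrose}.

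Fix $k\geq3$. A \emph{fragment} is a loopless multi-graph which may also have half-edges. Every vertex meets exactly $k$ edges and half-edges, listed in a fixed order. A \emph{coloring} assigns elements of $[k]$ to the edges and half-edges so that the list at each vertex is a permutation. Its \emph{sign} is the product of the signs of these permutations.

For an assignment $\beta$ of colors to the half-edges of a fragment $F$, the \emph{weight} $w_F(\beta)$ is the sum of the signs of the colorings extending $\beta$. We will use three simple facts.
\begin{enumerate}
\item Changing the orders at the vertices multiplies $w_F$ by $\pm1$.
\item Weights multiply under disjoint union. Joining two half-edges into an edge amounts to giving them the same color and summing over that color.
\item If $F$ has an even number of vertices, then in any coloring each color appears on an even number of half-edges.
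\end{enumerate}

Identify the colors with the standard basis of $\mathbb R^k$, and give the exterior powers $\Lambda^j=\Lambda^j\mathbb R^k$ their usual inner product. For $X=(x_1,\ldots,x_j)\in[k]^j$ put $\widehat X=x_1\wedge\cdots\wedge x_j$. Then
\begin{equation}\label{e:sum}
\sum_{X\in[k]^j}\langle\omega,\widehat X\rangle\langle\widehat X,\omega'\rangle=j!\,\langle\omega,\omega'\rangle
\qquad(\omega,\omega'\in\Lambda^j).
\end{equation}
For a color $x$ let $C_x\omega=x\wedge\omega$, and let $I_x$ be the adjoint of $C_x$. The operators $C_x$ anticommute, the operators $I_x$ anticommute, and
\begin{equation}\label{e:car}
C_xI_y+I_yC_x=\delta_{xy}.
\end{equation}
On $\Lambda^j$ we have $\sum_xC_xI_x=j$ and $\sum_xI_xC_x=k-j$. We write $\mathrm{sgn}$ for the sign of a list of $k$ colors, which is zero if a color is repeated.

For $2\leq j\leq k-1$, a \emph{block of width $j$} consists of two vertices joined by $k-j$ parallel edges. If $X$ and $Y$ are the lists of $j$ half-edges at its two vertices, we denote it by $X\to Y$. We use the same letters for half-edges and for their colors. In a coloring of a block, $X$ has no repetition and $Y$ is a rearrangement of $X$. The weight of the block is $\pm(k-j)!\langle\widehat X,\widehat Y\rangle$.

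\begin{lemma}\label{l:piece}
For $2\leq j\leq k-1$ there is a fragment $F_j$ on eight vertices whose half-edges are $d,d',e$, a list $X$ of length $j-1$, and a list $X'$ of length $j$, with the following properties. In every coloring, $d\notin X$ implies $d'\notin X'$. Moreover,
$$w_{F_j}\doteq\big\langle\widehat{X'},\,(I_{d'}C_eC_d+C_{d'}C_eI_d)\widehat X\big\rangle .$$
\end{lemma}

\noindent\textbf{Proof:}
Take the four blocks
$$(s,X)\to(r,U),\quad (e,U)\to(r',U'),\quad (s,U')\to X',\quad (d,r')\to(d',r),$$
of widths $j,j,j,2$, and join half-edges which have the same name.

Consider a coloring with $d\notin X$. The last block allows two cases.
\begin{itemize}
\item Suppose that $d=d'$ and $r=r'\neq d$. Since $r\notin U$, the second block gives $e=r$ and $U'=U$ as sets. The third gives $s\notin U$, so the first gives $s=r$ and $U=X$. Hence $X'=X\cup\{r\}$, which does not contain $d'$.
\item Suppose that $r=d$ and $r'=d'\neq d$. The first block gives $s=d$, and the second gives $d'\notin U'$. Again $d'\notin U'\cup\{s\}=X'$.
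\end{itemize}

By~(\ref{e:sum}), we have $w_{F_j}\doteq\langle\widehat{X'},T\widehat X\rangle$, where
$$T=\sum_{s,r,r'}(\delta_{dd'}\delta_{rr'}-\delta_{dr}\delta_{d'r'})\,C_sI_{r'}C_eI_rC_s .$$
The anticommutation relations give $\sum_rI_rC_eI_r=I_e$ and $\sum_sC_sI_eC_s=C_e$. They also give
$$\sum_sC_sI_{d'}C_eI_dC_s=C_dI_{d'}C_e+C_{d'}C_eI_d .$$
Using~(\ref{e:car}) once more, we obtain
$$T=(\delta_{dd'}-C_dI_{d'})C_e-C_{d'}C_eI_d=-(I_{d'}C_eC_d+C_{d'}C_eI_d).$$
\hfill$\Box$

\begin{lemma}\label{l:switch}
There is a fragment, called a \emph{switch}, with half-edges $a,a',b,b',p,p'$ and weight
$$w\doteq\delta_{aa'}\langle b\wedge b',p\wedge p'\rangle-\delta_{bb'}\langle a\wedge a',p\wedge p'\rangle .$$
In each of its colorings $p\neq p'$, and either $a=a'$ and $\{b,b'\}=\{p,p'\}$, or $b=b'$ and $\{a,a'\}=\{p,p'\}$.
\end{lemma}

\noindent\textbf{Proof:}
Take $F_2,\ldots,F_{k-1}$, and join $X',d'$ of each fragment to $X,d$ of the next. Let $a$ be the single half-edge in the list $X$ of $F_2$. Let $a'$ be the half-edge $d$ of $F_2$, and let $b'$ be the half-edge $d'$ of $F_{k-1}$. Join the list $X'$ of $F_{k-1}$ to a new vertex, whose remaining half-edge is $b$. Write $e_j$ for the half-edge $e$ of $F_j$, and join $E=(e_{k-1},\ldots,e_2)$ to a second new vertex, whose remaining half-edges are $p,p'$.

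Clearly $p\neq p'$ in every coloring. If $a\neq a'$, then repeated use of Lemma~\ref{l:piece} shows that $b'$ is missing from the final list $X'$. This list has $k-1$ distinct colors, so $b=b'$. The stated alternatives now follow from fact 3, since there are $8(k-2)+2$ vertices.

To find the weight, compose the operators of Lemma~\ref{l:piece}. Between $F_j$ and $F_{j+1}$ we sum over the color $x$ of the edge formed from $d'$ and $d$. The mixed terms vanish because $C_x^2=I_x^2=0$. In the other two terms, $\sum_xC_xI_x$ acts on $\Lambda^{j+1}$ and $\sum_xI_xC_x$ acts on $\Lambda^{j-1}$. This gives the factors $j+1$ and $k-j+1$, respectively. Over $2\leq j\leq k-2$, both products equal $(k-1)!/2$. Up to a non-zero constant, the composition therefore sends $a$ to
$$I_{b'}(\widehat E\wedge a'\wedge a)+\delta_{aa'}\,b'\wedge\widehat E .$$
The first new vertex applies $C_b$. Since $C_bI_{b'}=\delta_{bb'}$ on $\Lambda^k$, it produces
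$$\delta_{aa'}\,\mathrm{sgn}(b,b',E)-\delta_{bb'}\,\mathrm{sgn}(a,a',E).$$
Multiplying by $\mathrm{sgn}(p,p',E)$ and summing over $E$ gives the formula. \hfill$\Box$

\medskip

A \emph{ring} consists of $2m$ switches, indexed modulo $2m$, with $b,b'$ of each joined to $a,a'$ of the next. The half-edges $p_i,p_i'$ of the $i$th switch form \emph{port} $i$; put $\pi_i=p_i\wedge p_i'$. The \emph{true matching} of the ports consists of the pairs $\{2i-1,2i\}$, and the \emph{false matching} consists of the pairs $\{2i,2i+1\}$. Two ports \emph{agree} in a coloring if they carry the same set of colors.

\begin{lemma}\label{l:ring}
In every coloring of a ring, all pairs of the true matching agree or all pairs of the false matching agree. The weight of the ring satisfies
$$w\doteq\prod_{i=1}^m\langle\pi_{2i-1},\pi_{2i}\rangle+\prod_{i=1}^m\langle\pi_{2i},\pi_{2i+1}\rangle .$$
\end{lemma}

\noindent\textbf{Proof:}
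Call the two edges between consecutive switches a \emph{joint}. By Lemma~\ref{l:switch}, exactly one of the two joints at each switch carries two distinct colors, and these are the colors of its port. This proves the first claim.

Expand the product of the weights of the switches, and sum over the colors of the joint between switches $i$ and $i+1$. Two deltas give $k$, a delta and an inner product give $0$, and two inner products give $2\langle\pi_i,\pi_{i+1}\rangle$. Only the two alternating terms survive, and each has the factor $(-2k)^m$. \hfill$\Box$

\medskip

We also need a way to remove parallel edges. The \emph{double} of a fragment $F$ is obtained from two copies of $F$ by joining each half-edge to its copy. It has no half-edges, and its weight is the number
\begin{equation}\label{e:double}
\sum_\beta w_F(\beta)^2 .
\end{equation}

\begin{lemma}\label{l:wire}
Let $W$ be obtained from the hypercube $Q_k$ by cutting one edge into half-edges $x,y$. Then $x=y$ in every coloring, and $w_W\doteq\delta_{xy}$.
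\end{lemma}

\noindent\textbf{Proof:}
Let $q_j$ be the weight of $Q_j$ with $j$ colors, so that $q_1=1$. The cube $Q_j$ is the double of $Q_{j-1}$ with one half-edge added at each vertex. Giving all these half-edges the color $j$ in~(\ref{e:double}) shows that $|q_j|\geq q_{j-1}^2$. Hence $q_k\neq0$.

Since $W$ has an even number of vertices, fact 3 gives $x=y$. For the same reason, permuting the colors preserves the sign of a coloring. Thus $w_W(x,x)=q_k/k$ for every $x$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{t:line}:}
Let $\Phi$ be a formula. For a variable with $n$ occurrences, numbered $0,\ldots,n-1$, take a ring of $6n$ switches. Occurrence $j$ \emph{uses} ports $6j+2,6j+3$ if it is positive, and ports $6j+3,6j+4$ if it is negative. In each case we call these its first and second port.

A truth assignment selects the true or the false matching in each ring. If an occurrence is a false literal, then its ports are matched to each other. If it is a true literal, then both of its ports are matched to unused ports.

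For each clause, order its three occurrences. For $i=1,2$, join the second port of occurrence $i$ to the first port of occurrence $i+1$ by two edges. Add a \emph{clause vertex}, and join it to both half-edges of the first port of occurrence 1 and to one half-edge of the second port of occurrence 3. The clause vertex retains $k-3$ half-edges. Denote the resulting fragment by $F$ and its double by $H_0$. Finally, cut every edge of $H_0$ and insert a copy of $W$. This yields a simple $k$-regular graph $H$, whose size is linear in the number of clauses.

Suppose first that $H$ is $k$-edge-colorable. By Lemma~\ref{l:wire}, $F$ has a coloring. By Lemma~\ref{l:ring}, we can choose in each ring a matching all of whose pairs agree. This defines a truth assignment. If all three literals of a clause were false, then its six ports would agree. Two edges at the clause vertex would then have the same color. Hence $\Phi$ is satisfiable. By Vizing's Theorem, it follows that $\chi(L(H))=k+1$ whenever $\Phi$ is unsatisfiable.

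Now fix a satisfying assignment and the matchings it selects. We will find $\beta$ with $w_F(\beta)\neq0$. First prescribe a set of two colors for every port:
\begin{itemize}
\item In each clause choose a true literal, and list the six ports of the clause in order. Prescribe $\{1,2\}$ up to and including the first port of that literal, and $\{1,3\}$ from its second port onwards.
\item An unused port which is matched to a used port receives the set of its partner.
\item In each ring, port $6$ and its partner receive $\{2,3\}$. This is possible because ports $5,6,7$ are unused.
\item All remaining ports receive $\{1,2\}$.
\end{itemize}
Matched ports have equal sets, and so do joined ports. Let $\beta$ give each unused port its prescribed colors. In each clause, let it give color $1$ to the remaining half-edge of the last port, and colors $4,\ldots,k$ to the half-edges at the clause vertex.

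We compute $w_F(\beta)$ using Lemma~\ref{l:ring}. In every ring, the term of the unselected matching vanishes, since that matching pairs port $6$ with an unused port carrying a different set. In the selected term, inner products between unused ports are $\pm1$. The remaining factors split according to the clauses. Up to a non-zero constant, $w_F(\beta)$ is therefore a product over the clauses, each factor being a sum over the colors of the seven edges added for that clause.

In a non-zero term of such a sum, the ports of every true literal carry their prescribed sets, because they are matched to unused ports. The two ports of a false literal agree. Since the clause contains a true literal, all six ports carry their prescribed sets. In particular, the edge from the last port to the clause vertex has color $3$. The other six edges form three pairs, and the only freedom is to exchange the colors within a pair. Each exchange reverses the signs of exactly two factors. Thus the sum consists of eight equal non-zero terms, and $w_F(\beta)\neq0$.

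By~(\ref{e:double}) and Lemma~\ref{l:wire}, the weight of $H$ is non-zero. Up to sign, $P_{L(H)}$ is the product of the Vandermonde determinants at the vertices of $H$. Hence the sum in Theorem~\ref{t:signs} is, up to sign, the weight of $H$. We conclude that $AT(L(H))=k$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary~\ref{c:list}:}
Given $\Phi$, construct the $(k-1)$-regular graph $H$ of the preceding proof, and let $G=L(H)$. Find an eulerian orientation $D$ of $G$ and, by Vizing's Theorem, a proper coloring $\varphi:V(G)\to[k]$.

Take independent vertices $z_1,\ldots,z_k$, and give $z_i$ the list $A_i=\{ik+1,\ldots,ik+k\}$. For each $y\in A_1\times\cdots\times A_k$ take a copy of $G$. Join each vertex $v$ of this copy to $z_{\varphi(v)}$, and give it the list $[k-1]\cup\{y_{\varphi(v)}\}$. Add a disjoint $K_k$ with lists $[k]$.

The resulting graph is $k$-chromatic. To color it, use $\varphi$ on every copy, give $z_i$ any color of $[k]\setminus\{i\}$, and color $K_k$ properly. Orient each copy according to $D$, orient $K_k$ transitively, and direct all remaining edges towards the vertices $z_i$. All out-degrees are smaller than $k$. Eulerian sets lie within the copies, so the difference between the numbers of even and odd ones is $(|EE(D)|-|EO(D)|)^{k^k}$. If $\Phi$ is satisfiable, this is non-zero, and the supposed algorithm finds a list coloring.

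Conversely, consider any proper coloring from these lists, and let $y_i$ be the color of $z_i$. The copy indexed by $y$ is colored from $[k-1]$, so $\Phi$ is satisfiable. The algorithm would therefore decide satisfiability. \hfill$\Box$

\section{Concluding remarks and open problems}\label{s:open}

\textbf{The right constant.} Our constant $c$ comes from the PCP Theorem and is small. It would be interesting to determine the infimum of the numbers $\rho$ for which, for all large $k$, an Alon-Tarsi $k$-orientation can be converted efficiently into a coloring with at most $\rho k$ colors. If $P\neq NP$, this infimum lies in $[1+c,2]$. For $k\leq2$ there is no difficulty, since coloring from lists of size two reduces to 2-SAT.

\medskip
\noindent\textbf{Exponential time.} The reduction of Section~\ref{s:line} has linear size. Under the Exponential Time Hypothesis, satisfiability of formulas with $m$ clauses cannot be decided in time $2^{o(m)}$~\cite{IPZ}. Under this hypothesis, for fixed $k\geq3$, the $k$-coloring of an $n$-vertex graph guaranteed by Theorem~\ref{t:AT} therefore cannot be found in time $2^{o(n)}$.

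\medskip
\noindent\textbf{Particular applications.} Our results exclude an efficient version of the general theorem, and of its specialization to line graphs. They do not settle the algorithmic problems for cycle-plus-triangles graphs~\cite{FS} or for planar regular multi-graphs~\cite{EG}, where the coefficient is non-zero for a structural reason. An efficient algorithm for either family would have to use more than the non-vanishing of the coefficient.

\end{document}
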